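\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Card}{\operatorname{Card}}

\title{Radon needlet thresholding by ranks: exact minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax risk for recovering a function on the unit ball from its Radon transform observed in white noise. The result covers every $\bL_p$ loss, $1\le p\le\infty$, and every needlet Besov ball $B^s_{\pi,r}$, $s\in\bR$, $0<\pi,r\le\infty$. It identifies the parameters for which uniformly consistent estimation is possible, and gives the exact power of the logarithm in each zone and on each frontier between zones. All these rates are attained by one estimator, which uses neither the Besov parameters nor $p$. It groups the needlet coefficients by their distance to the boundary and thresholds each one according to its rank in its group. This closes the logarithmic gap in the theorem of Kerkyacharian, Le Pennec and Picard and removes its restrictions on the smoothness.
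\end{abstract}

\section{Introduction}

We study the recovery of a function on the unit ball of $\bR^d$, $d\ge2$, from its Radon transform corrupted by Gaussian white noise of level $\eps$. The error is measured in $\bL_p$, and the regularity in the Besov scale $B^s_{\pi,r}$ attached to polynomial approximation on the ball.

The needlets of Petrushev and Xu \cite{PX,KPX} suit this problem because they are localized in space and are built on the singular value decomposition (SVD) of the transform. Linear needlet estimators were analysed in \cite{KKLPP}. Kerkyacharian, Le Pennec and Picard \cite{KLP} added a thresholding step and found that three exponents compete, two of them caused by the boundary of the ball. For $p<\infty$, with $\alpha$ the relevant exponent, they bound the risk of their estimator by a multiple of
\[
(\log1/\eps)^{p/2}\bigl(\eps\sqrt{\log1/\eps}\bigr)^{\alpha},
\]
and the minimax risk from below by a multiple of $\eps^\alpha$. Their upper bound assumes $\pi\ge1$, $s>(d+1)(1/\pi-1/p)_+$ and, when $\pi<p$, also $s>(d+1)/\pi-1/2$. For $p=\infty$ they obtain matching bounds with a second estimator. To our knowledge these are the best results available for this model. Related results for one-dimensional problems of Jacobi type are in \cite{KPPW,Willer}.

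Three questions remain. What is the true order of the minimax risk? Can it be reached without knowing the regularity? What happens outside the above range of parameters? We answer all three.

The estimator differs from that of \cite{KLP} in two ways. First, each resolution level is cut into dyadic layers according to the distance to the boundary. Second, in a layer of size $n$, the $l$th largest coefficient is compared with a threshold proportional to $\sqrt{\log(en/l)}$. When a whole layer carries signal, most of its thresholds are of the order of the noise and no logarithm is lost. When the signal is isolated, the usual $\sqrt{\log n}$ is recovered.

The estimator has the exact minimax order, for all $p\in[1,\infty]$ at once, on every Besov ball where uniform consistency is possible. In the two dense zones there is no logarithm. In the sparse zone and on the frontiers, we find the logarithmic factors and prove that no estimator avoids them. For $p<(d+1)/d$, the region of consistency includes balls that are not even bounded in $\bL_p$.

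Thresholds depending on the rank come from false discovery rate procedures \cite{ABDJ} and from model selection \cite{BM}. For squared error and operators with a wavelet--vaguelette decomposition, Johnstone and Paul \cite{JP} used penalties of this kind to obtain exact adaptive rates, including the critical case. For direct observations, adaptation in $\bL_p$ and the critical logarithm are studied in \cite{Jud,DJKP97}; see \cite{LMR} for recent work and \cite{Lep} for regions of consistency. Our reduction of the upper bound to a deterministic inequality follows the idea of \cite{DJKP95}. In these wavelet settings all atoms of a level have the same size. On the ball they do not, and this produces a second dense zone and a second frontier.

Sections \ref{s:model} and \ref{s:needlets} present the model and the needlets. The estimator and the theorems are in Section \ref{s:main}. Section \ref{s:prop} collects properties of needlets, and the last two sections contain the proofs of the upper and lower bounds.

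\section{Radon transform and observation model}\label{s:model}

Let $B^d$ be the closed unit ball of $\bR^d$, $d\ge2$. For $f\in\bL_2(B^d)$, extended by zero, put
\[
Rf(\theta,t)=\int_{\langle x,\theta\rangle=t}f(x)\,dx,\qquad\theta\in\bS^{d-1},\ t\in[-1,1].
\]
With $d\mu=d\sigma(\theta)(1-t^2)^{-(d-1)/2}dt$, the operator $R$ is bounded from $\bL_2(B^d)$ to $\bL_2(\mu)$. As in \cite{KKLPP,KLP}, we observe
\[
dY=Rf\,d\mu+\eps\,dW,\qquad f\in\bL_2(B^d),
\]
where $W$ is a white noise on $\bL_2(\mu)$. The law of $Y$ is $\bP_f$. Under $\bP_{f+g}$,
\begin{equation}\label{e:LR}
\log\frac{d\bP_{f+g}}{d\bP_f}\ \text{ has law }\ N(\tau^2/2,\tau^2),\qquad\tau=\|Rg\|_{\bL_2(\mu)}/\eps .
\end{equation}

Let $\mathcal V_k$ be the space of polynomials of degree $k$ orthogonal in $\bL_2(B^d)$ to all polynomials of lower degree. The SVD of $R$ (see \cite{Dav,KKLPP}) consists of orthonormal bases $(f_{k,i})_i$ of the spaces $\mathcal V_k$ and an orthonormal family $(g_{k,i})$ in $\bL_2(\mu)$ such that
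\[
Rf_{k,i}=\lambda_kg_{k,i},\qquad\lambda_k^2=\frac{c_d}{(k+1)\cdots(k+d-1)},
\]
with an explicit constant $c_d$. Thus $\lambda_k$ decreases, and
\[
\lambda_k\sim(k+1)^{-\nu},\qquad\nu=(d-1)/2 .
\]
Throughout, $A\sim B$ means that $A/B$ is bounded above and below by positive constants. Constants may depend on the needlet system and on $d,s,\pi,r,p$, and in the upper bounds on the parameters $u,\kappa$ introduced below. They never depend on $\eps$, on the radius $M$, or on the level.

\section{Needlets on the ball and their layers}\label{s:needlets}

\subsection{Needlets}

Put $h(x)=\sqrt{1-|x|^2}$. The map $x\mapsto(x,h(x))$ identifies $B^d$ with a hemisphere of $\bS^d$. We write $\dist$ for the geodesic distance transported by this map. The function $h$ is $1$-Lipschitz for $\dist$, and $dx$ is $h$ times the surface measure.

For each $j\ge0$ there is a set $\chi_j\subset B^d$, which is $c2^{-j}$-separated and $C2^{-j}$-dense, and which carries a cubature formula exact up to degree $2^{j+2}$ with positive weights $\omega_{j,\xi}\sim2^{-jd}(2^{-j}+h(\xi))$; see \cite{PX,KPX}. Fix a $C^\infty$ function $b\ge0$, supported in $[1/2,2]$ and positive on $[3/5,5/3]$, with $\sum_{j\ge0}b^2(2^{-j}t)=1$ for $t\ge1$. The needlets are
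\[
\psi_{j,\xi}(x)=\sqrt{\omega_{j,\xi}}\sum_{k,i}b(k/2^j)f_{k,i}(x)f_{k,i}(\xi),\qquad j\ge0,\ \xi\in\chi_j .
\]
Together with the constant $\psi_{-1}=|B^d|^{-1/2}$ they form a tight frame of $\bL_2(B^d)$ with bound one. We write $\beta_{j,\xi}=\langle f,\psi_{j,\xi}\rangle$ and $\beta_{-1}=\langle f,\psi_{-1}\rangle$.

\subsection{Layers and Besov bodies}

Split $\chi_j$ into the \emph{layers}
\[
\chi_{j,m}=\{\xi\in\chi_j:2^{-m-1}<h(\xi)\le2^{-m}\}\quad(0\le m<j),\qquad\chi_{j,j}=\{\xi\in\chi_j:h(\xi)\le2^{-j}\},
\]
and set
\[
v_{j,m}=2^{-jd-m},\qquad n_{j,m}=\max\{\Card\chi_{j,m},\,2^{jd-m}\}.
\]
On $\chi_{j,m}$ we have $\omega_{j,\xi}\sim v_{j,m}$. For an array $\zeta=(\zeta_{j,\xi})_{j\ge0,\xi\in\chi_j}$ and $0<q\le\infty$, let
\[
|\zeta|_{j,m,q}=v_{j,m}^{1/q-1/2}\bigl\|(\zeta_{j,\xi})_{\xi\in\chi_{j,m}}\bigr\|_{\ell_q},\qquad|\zeta|_{j,q}=\bigl\|(|\zeta|_{j,m,q})_{0\le m\le j}\bigr\|_{\ell_q}.
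\]
These are the $\ell_q$ norms of the numbers $\zeta_{j,\xi}v_{j,m}^{-1/2}$ for the measure giving mass $v_{j,m}$ to each node of $\chi_{j,m}$. In particular H\"older's inequality applies to them.

For $s\in\bR$ and $0<\pi,r\le\infty$, put
\[
\|\zeta\|_{s,\pi,r}=\bigl\|(2^{js}|\zeta|_{j,\pi})_{j\ge0}\bigr\|_{\ell_r},\qquad
B^s_{\pi,r}(M)=\{f\in\bL_2(B^d):|\beta_{-1}|+\|\beta\|_{s,\pi,r}\le M\}.
\]
By \eqref{e:norm} and \eqref{e:besov} below, this is the Besov ball of \cite{KLP} up to a constant factor in the radius. Membership in $\bL_2$ is part of the model; no bound on $\|f\|_2$ is assumed.

\section{Rank thresholding and its minimax performances}\label{s:main}

The empirical coefficients are the usual ones:
\[
\widehat\beta_{j,\xi}=\sum_{k,i}\frac{\langle\psi_{j,\xi},f_{k,i}\rangle}{\lambda_k}\int g_{k,i}\,dY,
\]
and likewise $\widehat\beta_{-1}$. Put $\sigma_j=\eps/\lambda_{2^{j+1}}\sim\eps2^{j\nu}$. In each layer $\chi_{j,m}$, arrange the values $|\widehat\beta_{j,\xi}|$ in decreasing order, breaking ties by a fixed rule, and let $l(\xi)\ge1$ be the rank of $\xi$. The estimator is
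\begin{equation}\label{e:est}
\widetilde\beta_{j,\xi}=\widehat\beta_{j,\xi}\,1\Bigl\{|\widehat\beta_{j,\xi}|>\kappa\sigma_j\sqrt{\log\bigl(en_{j,m}/l(\xi)\bigr)}\Bigr\},\qquad
\widehat f=\widehat\beta_{-1}\psi_{-1}+\sum_{j\ge0}\sum_{\xi\in\chi_j}\widetilde\beta_{j,\xi}\psi_{j,\xi}.
\end{equation}
Its only tuning parameter is $\kappa$. There is no maximal level: we shall see that the sum is almost surely finite.

To describe the rates, fix $1\le p\le\infty$ and put
\[
\delta=\frac1\pi-\frac1p,\qquad s_0=\min(dp,\,d+1)\,\delta_+ .
\]
We call $(s,\pi,r,p)$ \emph{admissible} if $s>s_0$, or if
\begin{equation}\label{e:exc}
d=2,\qquad p=1,\qquad r<\pi<1,\qquad s=s_0=2(1/\pi-1).
\end{equation}
The three exponents of \cite{KLP} are
\[
\alpha_1=\frac s{\gamma_1},\qquad\alpha_2=\frac{s-2\delta}{\gamma_2},\qquad\alpha_3=\frac{s-(d+1)\delta}{\gamma_3},
\]
where
\[
\gamma_1=s+d-\frac12,\qquad\gamma_2=s+d-\frac2\pi,\qquad\gamma_3=s+d-\frac{d+1}\pi .
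\]
For admissible parameters and $0<\eps\le1/e$, write $L=\log(1/\eps)$ and define $\Phi(\eps)$ by the following table. Rows (a)--(e) partition the region $s>s_0$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{lll}
\hline
&\text{Conditions}&\Phi(\eps)\\
\hline
\text{(a)}&p<\infty,\ s>dp\delta,\ \alpha_1\ne\alpha_2&\eps^{\alpha_1\wedge\alpha_2}\\
\text{(b)}&p<\infty,\ s>dp\delta,\ \alpha_1=\alpha_2,\ \pi\ne4\quad&\eps^{\alpha_1}L^{(1/p-(1-\alpha_1)/r)_+}\\
\text{(c)}&p=\pi=4&(\eps L^{1/4})^{\alpha_1}\\
\text{(d)}&p<\infty,\ s=dp\delta&(\eps\sqrt L)^{\alpha_3}L^{(1/p-(1-\alpha_3)/r)_+}\\
\text{(e)}&p=\infty\ \text{ or }\ s<dp\delta&(\eps\sqrt L)^{\alpha_3}\\
\text{(f)}&\text{condition \eqref{e:exc}}&\eps^{\alpha_1\wedge(1-r)}\\
\hline
\end{array}
\]
The following elementary facts will be used freely. If $s>s_0$, then $\gamma_2=(s-2\delta)+(d-2/p)>0$, and $\alpha_1=\alpha_2$ is equivalent to $s(1/p-1/4)=(d-1/2)\delta$; for $\pi=4$ this forces $p=4$. In cases (d) and (e) we have $dp>d+1$, $\pi\le p$ and $s>(d+1)\delta$, so $\gamma_3>0$ and $0<\alpha_3<1$. In case (d), $\alpha_3=1-\pi/p$. In all cases $\Phi(\eps)\ge\eps$.

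\begin{theorem}\label{t:up}
Let $u\ge1$ and $\kappa\ge10\sqrt u$. For every $f\in\bL_2(B^d)$, the estimator \eqref{e:est} is almost surely a polynomial. For every admissible $(s,\pi,r,p)$ there is a constant $C$ such that, for all $M>0$ and $0<\eps\le M/e$,
\[
\sup_{f\in B^s_{\pi,r}(M)}\bigl(\bE_f\|\widehat f-f\|_p^u\bigr)^{1/u}\le CM\,\Phi(\eps/M).
\]
\end{theorem}

The risks considered in \cite{KLP} correspond to $u=p$ for $p<\infty$ and to $u=1$ for $p=\infty$. The next theorem shows that the bound cannot be improved, even for the first moment and with known parameters. Let
\[
\cR(M,\eps)=\inf_{f^\star}\sup_{f\in B^s_{\pi,r}(M)}\bE_f\|f^\star-f\|_p,
\]
where the infimum is over all estimators.

\begin{theorem}\label{t:low}
Let $s\in\bR$, $0<\pi,r\le\infty$ and $1\le p\le\infty$. There is $c>0$ such that:
\begin{enumerate}
\item[(1)] if the parameters are admissible, $\cR(M,\eps)\ge cM\,\Phi(\eps/M)$ for $0<\eps\le M/e$;
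\item[(2)] otherwise, $\cR(M,\eps)\ge cM$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{rem}
The minimax risk is therefore of order $M\Phi(\eps/M)$ for every moment $u\ge1$, and adaptation to $s,\pi,r,M$ and $p$ costs only a constant. The exponent $\alpha_1$ comes from dense signals in the interior, $\alpha_2$ from dense signals along the boundary, and $\alpha_3$ from isolated spikes at the boundary. In cases (b) and (c), about $L$ layers are equally difficult. In case (d), about $L$ degrees of sparsity at the boundary are equally difficult.
\end{rem}

\begin{rem}
If $p<(d+1)/d$ and $dp\delta<s<(d+1)\delta$, the ball $B^s_{\pi,r}(M)$ is unbounded in $\bL_p$, and yet the rate is polynomial. The boundary spikes responsible for the unboundedness stand far above the noise. They can occur at arbitrarily high levels, which is why \eqref{e:est} has no maximal level.
\end{rem}

The constant $\kappa$ depends on the moment $u$. Some such dependence is unavoidable.

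\begin{theorem}\label{t:mom}
Consider parameters in case (e). There is a constant $C$ with the following property. Let $K\ge1$, and let $f^\star_\eps$ satisfy $\sup_{f\in B^s_{\pi,r}(1)}\bE_f\|f^\star_\eps-f\|_p\le K\Phi(\eps)$ for small $\eps$. Then, for small $\eps$ and all $u\ge1$, its risk at $f=0$ satisfies
\[
\bigl(\bE_0\|f^\star_\eps\|_p^u\bigr)^{1/u}\ge\tfrac12\,\Phi(\eps)\,\eps^{CK^{2/\alpha_3}/u}.
\]
Consequently, no family of estimators has the minimax order for $(\bE\|\cdot\|_q^q)^{1/q}$ on all admissible balls and for all $q<\infty$ simultaneously.
\end{theorem}

\section{Needlet properties}\label{s:prop}

\subsection{Known inequalities}

We use four published estimates. For $\xi\in\chi_{j,m}$ and every $K>0$,
\begin{align}
|\psi_{j,\xi}(x)|&\le C_K\,v_{j,m}^{-1/2}\bigl(1+2^j\dist(x,\xi)\bigr)^{-K},\label{e:loc}\\
\|\psi_{j,\xi}\|_q&\sim v_{j,m}^{1/q-1/2}\qquad(0<q\le\infty,\ j\ge1);\label{e:norm}
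\end{align}
see \cite{PX} and \cite[Section 3]{KPX}. For $1\le q\le\infty$, by \cite[Section 3]{KKLPP},
\begin{equation}\label{e:synth}
\Bigl\|\sum_{\xi\in\chi_j}\zeta_{j,\xi}\psi_{j,\xi}\Bigr\|_q\le C|\zeta|_{j,q}.
\end{equation}
Finally, the needlet analysis and synthesis operators are bounded between the Besov spaces and the corresponding sequence spaces, for all $s\in\bR$ and $0<\pi,r\le\infty$; see \cite[Section 5]{KPX}, with $\mu=1/2$ and $\rho=0$ in the notation used there. In particular, the coefficients $\beta$ of $f=\sum\zeta_{j,\xi}\psi_{j,\xi}$ satisfy $\beta_{-1}=0$ and
\begin{equation}\label{e:besov}
\|\beta\|_{s,\pi,r}\le C\|\zeta\|_{s,\pi,r}.
\end{equation}

\subsection{Geometry of the layers}

\begin{lemma}\label{l:geom}
We have $n_{j,m}\sim2^{jd-m}$. Moreover, given $1\le p\le\infty$, there is an integer $m_0\ge1$ such that, whenever $j\ge m+m_0$, there are a set $\cA_{j,m}\subset\chi_{j,m}$ with $\Card\cA_{j,m}\sim2^{jd-m}$ and disjoint sets $Q_\xi\subset\{2^{-m-1}<h<2^{-m}\}$, $\xi\in\cA_{j,m}$, satisfying
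\begin{equation}\label{e:tail}
\|\psi_{j,\xi}\|_{\bL_p(B^d\setminus Q_\xi)}\le\tfrac14\|\psi_{j,\xi}\|_p .
\end{equation}
\end{lemma}

\begin{proof}
On the sphere, the caps of radius $c2^{-j}$ centred at the nodes of $\chi_{j,m}$ are disjoint and lie in an equatorial band of measure at most $C2^{-m}$. This proves the first claim.

For $t\ge1$ and $\xi\in\chi_{j,m}$, the set $\{x:\dist(x,\xi)\le t2^{-j}\}$ has volume at most $Ct^{d+1}v_{j,m}$. Summing \eqref{e:loc} over dyadic annuli and using \eqref{e:norm}, we obtain \eqref{e:tail} for $Q_\xi=\{x:\dist(x,\xi)<K2^{-j}\}$ with a large constant $K$.

The band $\{\frac582^{-m}\le h\le\frac782^{-m}\}$ has surface measure at least $c2^{-m}$. Suppose that $\chi_j$ is $C_12^{-j}$-dense. Among the nodes within $C_12^{-j}$ of the band, let $\cA_{j,m}$ be a maximal $2K2^{-j}$-separated set. The corresponding $Q_\xi$ are disjoint. The caps of radius $(2K+C_1)2^{-j}$ around these nodes cover the band, so there are at least $c2^{jd-m}$ of them. Since $h$ is $1$-Lipschitz, the required inclusions hold as soon as $(K+C_1)2^{-j}<2^{-m-3}$. This defines $m_0$.
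\end{proof}

\subsection{Sums of functions with different concentrations}

On the frontiers, the triangle inequality over levels loses a power of $L$. We replace it by the following form of real interpolation between Lebesgue spaces (see \cite{BL}).

\begin{lemma}\label{l:sum}
Let $1\le p_0<p<p_1<\infty$, and let $w_i>0$ satisfy $w_{i+1}\le\vartheta w_i$ with $\vartheta<1$. If finitely many functions $F_i$ satisfy $\|F_i\|_q\le A_iw_i^{1/q-1/p}$ for $q=p_0$ and $q=p_1$, then
\[
\Bigl\|\sum_iF_i\Bigr\|_p\le C(p_0,p,p_1,\vartheta)\,\|(A_i)\|_{\ell_p}.
\]
\end{lemma}

\begin{proof}
Let $F^*$ be the decreasing rearrangement of $|F|$ and $F^{**}(t)=t^{-1}\int_0^tF^*$. The map $F\mapsto F^{**}(t)$ is subadditive, and $F^*(t)\le F^{**}(t)\le t^{-1/q}\|F\|_q$. Apply this to $F_i$ with $q=p_0$ if $t>w_i$, and with $q=p_1$ otherwise. For $F=\sum F_i$ we get
\[
t^{1/p}F^*(t)\le\sum_iA_i\min(w_i/t,\,t/w_i)^\eta,\qquad\eta=\min\Bigl(\frac1{p_0}-\frac1p,\ \frac1p-\frac1{p_1}\Bigr).
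\]
The kernel on the right has bounded sums in $i$ and bounded integrals against $dt/t$. By Schur's test it maps $\ell_p$ to $\bL_p(dt/t)$. The norm of the left side in $\bL_p(dt/t)$ is $\|F\|_p$.
\end{proof}

\section{Proof of the upper bounds}

We show that, outside rare events, the error of $\widehat f$ is no larger than the signal in Besov norm and no larger than the noise in each layer. We then bound the $\bL_p$ norm of any expansion with these two properties.

\subsection{The error in one layer}

Fix a layer $\chi_{j,m}$ and drop the indices $j,m$. For a vector $x$ indexed by the layer, let $x_1^*\ge x_2^*\ge\cdots$ be its ordered absolute values. With $l'=\lceil l/2\rceil$ we have $(x+y)^*_l\le x^*_{l'}+y^*_{l'}$. Put
\[
z=\widehat\beta-\beta,\qquad\Delta=\widetilde\beta-\beta,\qquad t_l=\sqrt{\log(en/l)},\qquad Z=\max_l\frac{z_l^*}{\sigma t_l},
\]
with $Z=0$ if the layer is empty. A variable like $Z$ is used in the analysis of the Slope estimator \cite{BLT}. Since $t_l\ge1$, we have $t_{l'}\le\sqrt{1+\log2}\,t_l\le\frac32t_l$.

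\begin{lemma}\label{l:layer}
\begin{enumerate}
\item[(1)] $\bP(Z>t)\le(en)^{3-t^2/2}$ for $t\ge2$.
\item[(2)] $\Delta_l^*\le\frac32(\kappa+Z)\sigma t_l$ for every $l$.
\item[(3)] If $Z\le\kappa/3$, then $|\widetilde\beta_\xi|\le2\beta^*_{\lceil l(\xi)/2\rceil}$ for every $\xi$. In particular, $\|\Delta\|_{\ell_\pi}\le C_\pi\|\beta\|_{\ell_\pi}$ for $0<\pi\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $z$ is centred Gaussian. The needlets of level $j$ have degree less than $2^{j+1}$ and belong to a tight frame. Hence, for real numbers $a_\xi$,
\[
\operatorname{Var}\Bigl(\sum a_\xi z_\xi\Bigr)=\eps^2\sum_{k,i}\lambda_k^{-2}\Bigl\langle\sum a_\xi\psi_{j,\xi},f_{k,i}\Bigr\rangle^2\le\sigma^2\Bigl\|\sum a_\xi\psi_{j,\xi}\Bigr\|_2^2\le\sigma^2\sum a_\xi^2 .
\]
If $z^*_l>t\sigma t_l$, some signed sum of $l$ coordinates of $z$ exceeds $lt\sigma t_l$. Each such sum does so with probability at most $\exp(-lt^2t_l^2/2)$. There are at most $2^l(en/l)^l\le\exp(2lt_l^2)$ such sums. Since $lt_l^2\ge\log(en)$ for $1\le l\le n$, summing over $l$ gives $\bP(Z>t)\le n(en)^{2-t^2/2}$.

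(2) Whether the coefficient is kept or not, $|\Delta_\xi|\le\kappa\sigma t_{l(\xi)}+|z_\xi|$. Therefore $\Delta_l^*\le(\kappa+Z)\sigma t_{l'}$.

(3) Suppose that the coefficient of rank $l$ is kept. Then $z^*_{l'}\le\frac12\kappa\sigma t_l<\frac12\widehat\beta^*_l$. As $\widehat\beta_l^*\le\beta^*_{l'}+z^*_{l'}$, it follows that $\widehat\beta^*_l\le2\beta^*_{l'}$. Each value of $l'$ arises at most twice, so $\|\widetilde\beta\|_{\ell_\pi}\le2^{1+1/\pi}\|\beta\|_{\ell_\pi}$.
\end{proof}

\subsection{A deterministic inequality}

\begin{proposition}\label{p:det}
Let the parameters be admissible and $0<\eps\le1/e$. Let $\zeta$ be a finitely supported array such that $\|\zeta\|_{s,\pi,r}\le1$ and, in every layer $\chi_{j,m}$,
\begin{equation}\label{e:env}
\zeta^*_l\le\eps2^{j\nu}\sqrt{\log(en_{j,m}/l)}\quad\text{for all }l.
\end{equation}
Then $\|\sum\zeta_{j,\xi}\psi_{j,\xi}\|_p\le C\Phi(\eps)$, where $C$ does not depend on $\zeta$.
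\end{proposition}

\begin{proof}
Assume $\zeta\ne0$. Let $F_{j,m}=\sum_{\xi\in\chi_{j,m}}\zeta_{j,\xi}\psi_{j,\xi}$ and $F_j=\sum_mF_{j,m}$. We dominate the level norms by a slowly varying sequence (a frequency envelope, as in \cite{Tao}):
\[
\rho_j=\sup_{k\ge0}2^{-|j-k|}2^{ks}|\zeta|_{k,\pi}.
\]
Then
\[
|\zeta|_{j,\pi}\le\rho_j2^{-js},\qquad0<\rho_j\le1,\qquad\tfrac12\le\rho_{j+1}/\rho_j\le2,\qquad\|\rho\|_{\ell_r}\le C.
\]
For $0<a<1$, H\"older's inequality gives
\begin{equation}\label{e:holder}
\bigl\|(\rho_j^{1-a})_{j\le J}\bigr\|_{\ell_p}\le C(J+1)^{(1/p-(1-a)/r)_+}.
\end{equation}

For $0<w<\infty$ we have $\sum_{l\le n}(\log(en/l))^{w/2}\le C_wn$. Also $n_{j,m}v_{j,m}\sim2^{-2m}$. Hence \eqref{e:env} implies
\begin{equation}\label{e:noise}
|\zeta|_{j,m,w}\le C_w\,\eps\,2^{j(d-1/2)+m/2-2m/w},\qquad|\zeta|_{j,\infty}\le C\eps2^{jd}\sqrt{j+1}.
\end{equation}
Since $v_{j,m}\ge2^{-j(d+1)}$, we also have, by \eqref{e:synth},
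\begin{equation}\label{e:bias}
\|F_j\|_p\le C2^{j(d+1)\delta}|\zeta|_{j,\pi}\le C2^{-j(s-(d+1)\delta)}\qquad\text{if }\pi\le p.
\end{equation}

Now let $0<a<1$ and $1\le q<\infty$ satisfy $1/q>(1-a)/\pi$. Define $w<\infty$ by $1/q=(1-a)/\pi+a/w$. Then $|\zeta|_{j,m,q}\le|\zeta|_{j,m,\pi}^{1-a}|\zeta|_{j,m,w}^a$. Inserting \eqref{e:noise} and collecting exponents, we obtain the main estimate
\begin{equation}\label{e:main}
\|F_{j,m}\|_q\le C\rho_j^{1-a}\eps^a\,2^{(j-m)(a\gamma_1-s)}\,2^{m(a\gamma_2-s+2\delta)}\,2^{-2m(1/q-1/p)}.
\end{equation}
We shall write
\[
X_{j,m}=\eps\,2^{(j-m)\gamma_1+m\gamma_2}/\rho_j,\qquad\Theta(x)=\min(x,1/x)^\eta,
\]
where $\eta>0$ is a small constant. The sum of $\Theta$ over a sequence whose successive ratios are all at least some $\vartheta>1$, or all at most $1/\vartheta$, is bounded in terms of $\vartheta$ and $\eta$.

In cases (a) and (b), put $\alpha=\alpha_1\wedge\alpha_2\in(0,1)$. The inequality $1/p>(1-\alpha_1)/\pi$ is equivalent to $s>(d-1/2)p\delta$, and $1/p>(1-\alpha_2)/\pi$ is equivalent to $s>dp\delta$. Both hold. So \eqref{e:main} is available for $a=\alpha\pm\eta$ and for all $q\ge1$ close to $p$. Note that $a\gamma_1-s=\gamma_1(a-\alpha_1)$ and $a\gamma_2-s+2\delta=\gamma_2(a-\alpha_2)$.

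\smallskip\noindent\emph{Case (a).}
Suppose $\alpha_1<\alpha_2$, and take $\eta<\alpha_2-\alpha_1$. Using \eqref{e:main} with $q=p$ and the better of $a=\alpha\pm\eta$,
\[
\|F_{j,m}\|_p\le C\eps^\alpha\,\Theta\bigl(\eps2^{(j-m)\gamma_1}\bigr)\,2^{-cm}.
\]
The sum over $j-m\ge0$ and $m\ge0$ is at most $C\eps^\alpha$. If $\alpha_2<\alpha_1$, the same argument gives $\|F_{j,m}\|_p\le C\eps^\alpha\Theta(\eps2^{m\gamma_2})2^{-c(j-m)}$, with the same conclusion.

\smallskip\noindent\emph{Case (b).}
With $a=\alpha-\eta$, \eqref{e:main} gives $\|F_{j,m}\|_p\le C\eps^{\alpha-\eta}2^{-\eta j(\gamma_1\wedge\gamma_2)}$. The levels above $J=\lceil C_1L\rceil$ therefore contribute at most $C\eps^\alpha$ if $C_1$ is large. For the others, the better of $a=\alpha\pm\eta$ gives
\[
\|F_{j,m}\|_q\le C\eps^\alpha\rho_j^{1-\alpha}\,\Theta(X_{j,m})\,(2^{-2m})^{1/q-1/p}
\]
for $q\ge1$ close to $p$. Apply Lemma \ref{l:sum} to the functions $\sum_{m\le j\le J}F_{j,m}$, indexed by $m$, with $w_m=2^{-2m}$. If $p=1$, use the triangle inequality instead. We get
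\[
\Bigl\|\sum_{j\le J}F_j\Bigr\|_p\le C\eps^\alpha\Bigl\|\Bigl(\sum_{m\le j\le J}\Theta(X_{j,m})\rho_j^{1-\alpha}\Bigr)_m\Bigr\|_{\ell_p}.
\]
Here $X_{j+1,m}/X_{j,m}\ge2^{\gamma_1-1}>1$ and $X_{j,m+1}/X_{j,m}=2^{1/2-2/\pi}\ne1$. So the matrix $(\Theta(X_{j,m}))$ has bounded row and column sums, and is bounded on $\ell_p$. Now use \eqref{e:holder}.

\smallskip\noindent\emph{Case (c).}
For $w=4$, the first bound in \eqref{e:noise} does not depend on $m$. With \eqref{e:bias}, this gives
\[
\|F_j\|_4\le C\min\bigl\{\eps2^{j(d-1/2)}(j+1)^{1/4},\ 2^{-js}\bigr\}.
\]
Split the sum over $j$ at an integer $J\ge0$ with $2^{-J\gamma_1}\sim\eps L^{1/4}$. Both parts are at most $C2^{-Js}\sim\Phi(\eps)$.

\smallskip\noindent\emph{Case (d).}
Put $\alpha=\alpha_3=1-\pi/p$. By \eqref{e:bias}, the levels above $J=\lceil C_1L\rceil$ contribute at most $C\eps$ if $C_1$ is large. For $j\le J$, let
\[
\Lambda_j=\eps2^{jd}\sqrt L,\qquad w_j=(\rho_j2^{-js}/\Lambda_j)^\pi .
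\]
For $q\ge\max(1,\pi)$, \eqref{e:synth} and \eqref{e:noise} give
\begin{equation}\label{e:sparse}
\|F_j\|_q\le C|\zeta|_{j,\pi}^{\pi/q}|\zeta|_{j,\infty}^{1-\pi/q}\le C(\rho_j2^{-js})^{\pi/q}\Lambda_j^{1-\pi/q}=C\Lambda_jw_j^{1/q}.
\end{equation}
We have $p>\max(1,\pi)$ and $w_{j+1}/w_j\le2^{\pi(1-s-d)}<1$. So Lemma \ref{l:sum} applies with $A_j=C\Lambda_jw_j^{1/p}$. Since $s\pi/p=d\alpha$, we have $A_j=C(\eps\sqrt L)^\alpha\rho_j^{1-\alpha}$. Again we conclude by \eqref{e:holder}.

\smallskip\noindent\emph{Case (e).}
Choose $J\ge0$ with $2^{-J\gamma_3}\sim\eps\sqrt L$, so that $J\le CL$. By \eqref{e:bias}, the levels above $J$ contribute at most $C2^{-J(s-(d+1)\delta)}\sim\Phi(\eps)$. For $j\le J$, as in \eqref{e:sparse},
\[
\|F_j\|_p\le C2^{-js\pi/p}\Lambda_j^{1-\pi/p},
\]
where $\pi/p$ is read as $0$ if $p=\infty$. This bound grows geometrically in $j$, with exponent $(\pi/p)(dp\delta-s)>0$ if $p<\infty$, and $d$ if $p=\infty$. As $\Lambda_J\sim2^{-J(s-(d+1)/\pi)}$, its last term is of order $2^{-J(s-(d+1)\delta)}$.

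\smallskip\noindent\emph{Case (f).}
Here $\gamma_2=0$ and $s=2\delta$. For $q=1$ and $1-\pi<a<1$, \eqref{e:main} becomes
\[
\|F_{j,m}\|_1\le C\rho_j^{1-a}\eps^a2^{(j-m)\gamma_1(a-\alpha_1)}.
\]
Both $1-r$ and $\alpha_1=s/(s+3/2)$ exceed $1-\pi=s/(s+2)$. If $1-r<\alpha_1$, take $a=1-r$ and sum over $m$. This gives $\|F_j\|_1\le C\eps^{1-r}\rho_j^r$, whose sum is at most $C\eps^{1-r}$. If $1-r\ge\alpha_1$, take $a=\alpha_1\pm\eta$ to get
\[
\|F_{j,m}\|_1\le C\eps^{\alpha_1}\rho_j^{1-\alpha_1}\Theta(X_{j,m}).
\]
The sum of $\Theta(X_{j,m})$ over $m$ is bounded, and $\sum_j\rho_j^{1-\alpha_1}\le\sum_j\rho_j^r\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{t:up}}

Let $Z_{j,m}$ be the variable $Z$ of the layer $\chi_{j,m}$. Call the layer \emph{good} if $Z_{j,m}\le\kappa/3$, and \emph{bad} otherwise. Since $\kappa\ge10\sqrt u$, we have $(\kappa/3)^2/2-3\ge5u/2$. For $t\ge\kappa/3$, Lemma \ref{l:layer}(1) gives
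\[
\bP(Z_{j,m}>t)\le n_{j,m}^{-5u/2}\,e^{-(t^2-(\kappa/3)^2)/2}.
\]
We integrate this tail and use $n_{j,m}\ge2^{j(d-1)}$ and $\frac52(d-1)\ge d+\frac12$. This yields
\begin{equation}\label{e:bad}
\bigl(\bE\,Z_{j,m}^u1\{Z_{j,m}>\kappa/3\}\bigr)^{1/u}\le C2^{-j(d+1/2)}.
\end{equation}

By the Borel--Cantelli lemma, only finitely many layers are bad, almost surely. In a good layer, a kept coefficient is larger than $\kappa\sigma_j$ and, by Lemma \ref{l:layer}(3), at most $2\|f\|_2$. Since $\sigma_j\to\infty$, only finitely many coefficients are kept. So $\widehat f$ is almost surely a polynomial.

Let $f\in B^s_{\pi,r}(M)$. Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is supported on the good layers and $\Delta''$ on the bad ones. By parts (2) and (3) of Lemma \ref{l:layer}, for a suitable constant $C_1$, every truncation of $\Delta'/(C_1M)$ to levels $j\le J$ satisfies the hypotheses of Proposition \ref{p:det} with $\eps/M$ in place of $\eps$. Hence, for every $J$,
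\[
\Bigl\|\sum_{j\le J}\sum_\xi\Delta'_{j,\xi}\psi_{j,\xi}\Bigr\|_p\le CM\Phi(\eps/M).
\]
In a bad layer, Lemma \ref{l:layer}(2) gives $\Delta_1^*\le6Z_{j,m}\sigma_j\sqrt{\log(en_{j,m})}$. By \eqref{e:synth}, the contribution of that layer has uniform norm at most $CZ_{j,m}\eps2^{jd}\sqrt{j+1}$.

The needlet series of $f$ converges in $\bL_2$, hence almost everywhere along a subsequence. By Fatou's lemma, or its obvious analogue for $p=\infty$,
\[
\|\widehat f-f\|_p\le C|\widehat\beta_{-1}-\beta_{-1}|+CM\Phi(\eps/M)+C\eps\sum_{j\ge0}\sum_{m\le j}2^{jd}\sqrt{j+1}\,Z_{j,m}1\{Z_{j,m}>\kappa/3\}.
\]
By \eqref{e:bad}, the first and last terms have norm at most $C\eps$ in $\bL_u(\bP_f)$. Since $\eps\le M\Phi(\eps/M)$, the theorem follows. \qed

\section{Proof of the lower bounds}

Dividing the observation by $M$ shows that $\cR(M,\eps)=M\cR(1,\eps/M)$, so we take $M=1$. All the bounds in Theorem \ref{t:low} come from one lemma. It places independent testing problems in disjoint regions of the ball, in the manner of Assouad's method (see \cite{Tsy}). Each problem is to locate one spike among $N$ positions.

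\subsection{A lower bound using several layers}

\begin{lemma}\label{l:low}
Let $I$ be a finite set of nonnegative integers. To each $m\in I$ attach a level $j_m\ge m+m_0$, a number $N_m\in[1,2^{j_md-m}]$ and a height $H_m>0$. Put $V_m=2^{-2m}/N_m$. Suppose that, for some $C_0$,
\begin{gather}
H_m\le C_0\,\eps\,2^{j_m(d-1/2)+m/2}\sqrt{\log(eN_m)}\qquad(m\in I),\label{e:c1}\\
\Bigl\|\Bigl(2^{js}\bigl\|(H_mV_m^{1/\pi})_{m:\,j_m=j}\bigr\|_{\ell_\pi}\Bigr)_j\Bigr\|_{\ell_r}\le C_0.\label{e:c2}
\end{gather}
Then
\[
\cR(1,\eps)\ge c\,\bigl\|(H_mV_m^{1/p})_{m\in I}\bigr\|_{\ell_p},
\]
where $c>0$ depends only on $C_0$ and the fixed parameters.
\end{lemma}

\begin{proof}
Fix $m\in I$ and write $j=j_m$, $v=v_{j,m}$. From the set $\cA_{j,m}$ of Lemma \ref{l:geom}, form as many disjoint groups as possible of size
\[
n=\min(\lfloor N_m\rfloor,\Card\cA_{j,m})\sim N_m .
\]
Their number $k_m$ satisfies $k_mv\sim V_m$. For a node $\xi$ in one of these groups, put
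\[
f_\xi=D_m\,\psi_{j,\xi}/\|\psi_{j,\xi}\|_p,\qquad D_m=c_0H_mv^{1/p},
\]
where $c_0$ is a small constant. By \eqref{e:norm}, the coefficient of $\psi_{j,\xi}$ here is of order $c_0H_mv^{1/2}$.

Independently for all groups $G$ of all the layers, let $f_G$ equal $0$ with probability $1/2$, and equal $f_\xi$ with probability $1/(2n)$ for each $\xi\in G$. Let $f=\sum_Gf_G$. The array defining $f$ has $|\cdot|_{j,m,\pi}$ norm at most $Cc_0H_mV_m^{1/\pi}$. By \eqref{e:c2} and \eqref{e:besov}, every realization of $f$ belongs to $B^s_{\pi,r}(1)$ if $c_0$ is small.

The sets $Q_G=\bigcup_{\xi\in G}Q_\xi$ are disjoint, also for different values of $m$. Given an estimator $f^\star$, put $T_G=\|f^\star-f\|_{\bL_p(Q_G)}$. Taking expectations over the prior and the noise, and using the convexity of the $\ell_p$ norm,
\begin{equation}\label{e:jensen}
\bE\|f^\star-f\|_p\ge\bE\|(T_G)_G\|_{\ell_p}\ge\|(\bE T_G)_G\|_{\ell_p}.
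\end{equation}

Fix a group $G$ of the layer $m$, and condition on all the other groups. Call their sum $f_0$, and write $P_0=\bP_{f_0}$ and $P_\xi=\bP_{f_0+f_\xi}$. By \eqref{e:tail}, $f_\xi$ has $\bL_p$ norm at least $3D_m/4$ on $Q_\xi$, and at most $D_m/4$ outside. So the functions $0$ and $f_\xi$, $\xi\in G$, are pairwise at distance at least $D_m/2$ in $\bL_p(Q_G)$. The events
\[
E_\xi=\bigl\{\|f^\star-f_0-f_\xi\|_{\bL_p(Q_G)}<D_m/4\bigr\}
\]
are therefore disjoint, and on each of them $\|f^\star-f_0\|_{\bL_p(Q_G)}\ge D_m/4$. Thus the conditional probability that $T_G\ge D_m/4$ is at least
\[
\frac1{2n}\sum_{\xi\in G}\bigl(nP_0(E_\xi)+P_\xi(E_\xi^c)\bigr)\ge\frac1{2n}\sum_{\xi\in G}\int\min(n\,dP_0,\,dP_\xi).
\]
The function $f_\xi$ has components only in degrees $k>2^{j-1}$. Hence, by \eqref{e:c1},
\[
\tau=\|Rf_\xi\|_{\bL_2(\mu)}/\eps\le Cc_0H_mv^{1/2}2^{-j\nu}/\eps\le\sqrt{2\log(en)}
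\]
if $c_0$ is small. By \eqref{e:LR}, we have $dP_\xi/dP_0\le en$ with $P_\xi$-probability at least $1/2$. Each integral above is then at least $1/(2e)$, and $\bE T_G\ge D_m/(16e)$. Since $k_m^{1/p}D_m\sim H_mV_m^{1/p}$, the lemma follows from \eqref{e:jensen}.
\end{proof}

\subsection{Admissible parameters}

We prove Theorem \ref{t:low}(1). Condition \eqref{e:c1} remains true when $\eps$ increases, so it is enough to treat small $\eps$. For a \emph{boundary choice}, by which we mean $m=j-m_0$, the right side of \eqref{e:c1} is of order $\eps2^{jd}\sqrt{\log(eN)}$, we have $V\sim2^{-2j}/N$, and every $N\in[1,2^{j(d-1)}]$ is allowed.

\subsubsection{One layer}

In each row of the following table, \eqref{e:c1} and \eqref{e:c2} hold with a fixed $C_0$. The last column is the resulting lower bound, up to a constant.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lllll}
\hline
m&N&H&\text{choice of }j&HV^{1/p}\\
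\hline
0&1&2^{-js}&2^{-j\gamma_1}\sim\eps&\eps^{\alpha_1}\\
j-m_0\quad&1&2^{-j(s-2/\pi)}&2^{-j\gamma_2}\sim\eps&\eps^{\alpha_2}\\
j-m_0&2^{j(d-1)}\quad&2^{-j(s-(d+1)/\pi)}\quad&2^{-j\gamma_3}\sim\eps\sqrt L\quad&(\eps\sqrt L)^{\alpha_3}\\
\hline
\end{array}
\]
The first row applies to all admissible parameters, the second when $s>s_0$, and the third in cases (d) and (e). This settles cases (a) and (e). It also settles (b) and (d) when the exponent $(1/p-(1-\alpha)/r)_+$ in $\Phi$ vanishes.

\subsubsection{The frontier between the dense zones}

Consider cases (b) and (c), with $\alpha=\alpha_1=\alpha_2$. Put $\rho=L^{-1/r}$ in case (b) and $\rho=L^{-1/4}$ in case (c). Let $I$ be the set of multiples of a fixed integer $m_1$ lying in $[0,c_1L]$. For $m\in I$, let $j_m$ be the integer part of the real solution $j$ of
\[
\eps\,2^{(j-m)\gamma_1+m\gamma_2}=\rho .
\]
If $c_1$ is small, then $j_m\ge m+m_0$ for small $\eps$. In case (b), $\gamma_1\ne\gamma_2$, so the levels $j_m$ are distinct if $m_1$ is large. In case (c) they are all equal.

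Take $N_m=1$ and $H_m=\rho\,2^{-j_ms+2m/\pi}$. The definition of $j_m$ gives \eqref{e:c1}. Since $2^{j_ms}H_mV_m^{1/\pi}=\rho$ and $\Card I\sim L$, the choice of $\rho$ gives \eqref{e:c2} in both cases. Finally,
\[
H_mV_m^{1/p}=\rho\,2^{-(j_m-m)s-m(s-2\delta)}=\rho\,2^{-\alpha((j_m-m)\gamma_1+m\gamma_2)}\sim\eps^\alpha\rho^{1-\alpha}.
\]
Lemma \ref{l:low} gives $\cR(1,\eps)\ge c\,\eps^\alpha\rho^{1-\alpha}L^{1/p}$, which completes cases (b) and (c).

\subsubsection{The frontier with the sparse zone}

In case (d), $dp-2>dp-d-1>0$. Fix numbers $\tau_1,\tau_2$ with
\[
\frac\pi{dp-2}<\tau_1<\tau_2<\frac\pi{dp-d-1},
\]
and put $\rho=L^{-1/r}$. For every integer $j$ between $\tau_1\log_2(1/\eps)$ and $\tau_2\log_2(1/\eps)$, make the boundary choice with
\[
H=\eps2^{jd}\sqrt L,\qquad N=2^{j(dp-2)}(\eps\sqrt L/\rho)^\pi .
\]
For small $\eps$, the condition on $\tau_1$ gives $\log N\ge cL$, hence \eqref{e:c1}. The condition on $\tau_2$ gives $N\le2^{j(d-1)}$. Since $s+d=dp/\pi$,
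\[
2^{js}HV^{1/\pi}\sim\rho,\qquad HV^{1/p}\sim(\eps\sqrt L)^{\alpha_3}\rho^{1-\alpha_3}.
\]
The number of levels is of order $L$. So \eqref{e:c2} holds, and $\cR(1,\eps)\ge c(\eps\sqrt L)^{\alpha_3}L^{1/p-(1-\alpha_3)/r}$.

\subsubsection{The exceptional line}

In case (f), make the boundary choice on $\lfloor\eps^{-r}\rfloor$ distinct levels, with $N=1$ and $H=\eps2^{2j}$. Then $2^{js}HV^{1/\pi}\sim\eps$ and $HV\sim\eps$. Conditions \eqref{e:c1} and \eqref{e:c2} hold, and $\cR(1,\eps)\ge c\eps^{1-r}$. With the bound $c\eps^{\alpha_1}$ obtained above, this finishes the proof of Theorem \ref{t:low}(1).

\subsection{Parameters that are not admissible}

We prove Theorem \ref{t:low}(2). Fix $\eps>0$. In each case below, $C_0$ does not depend on $\eps$.

If $s\le0$, take $m=0$, $N=1$, $H=1$ and $j$ large. Lemma \ref{l:low} gives $\cR(1,\eps)\ge c$.

Otherwise $\delta>0$ and $0<s\le\Gamma\delta$, where $\Gamma=\min(dp,d+1)\ge2$. Suppose first that $\Gamma>2$. Make one boundary choice with $N=2^{j(\Gamma-2)}$ and $H=2^{j\Gamma/p}$. Since $\Gamma/p\le d$ and $N\to\infty$, condition \eqref{e:c1} holds for large $j$. Also $2^{js}HV^{1/\pi}\sim2^{j(s-\Gamma\delta)}\le1$ and $HV^{1/p}\sim1$. Again $\cR(1,\eps)\ge c$.

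It remains to treat $\Gamma=2$, that is, $d=2$, $p=1$ and $\pi<1$. Fix $N\ge1$ and put $t=\eps\sqrt{\log(eN)}$. Make the boundary choice on $K$ consecutive large levels, with this $N$ and $H=t2^{2j}$. Then \eqref{e:c1} holds, and
\[
2^{js}HV^{1/\pi}\sim tN^{-1/\pi}2^{j(s-2\delta)},\qquad HV\sim t/N.
\]
If $s<2\delta$, take $N=1$. For any $K$, condition \eqref{e:c2} holds when the levels are large enough, so $\cR(1,\eps)\ge cK\eps$. If $s=2\delta$, then $r\ge\pi$, because \eqref{e:exc} fails. Take $N$ large and $K=\lfloor Nt^{-\pi}\rfloor$. Then \eqref{e:c2} holds and $\cR(1,\eps)\ge ct^{1-\pi}$. Letting $K\to\infty$ in the first case and $N\to\infty$ in the second shows that $\cR(1,\eps)=\infty$. \qed

\subsection{Proof of Theorem \ref{t:mom}}

Write $\Phi=\Phi(\eps)$ and $S=s-(d+1)\delta>0$. For $\xi\in\cA_{j,j-m_0}$, let
\[
f_1=4K\Phi\,\psi_{j,\xi}/\|\psi_{j,\xi}\|_p .
\]
By \eqref{e:norm} and \eqref{e:besov}, its Besov norm is at most $CK\Phi2^{jS}$. For small $\eps$ we can therefore choose $j$ with $2^{-jS}\sim K\Phi$ and $f_1\in B^s_{\pi,r}(1)$. Then
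\[
\tau=\|Rf_1\|_{\bL_2(\mu)}/\eps\le CK\Phi\,2^{-j(d-(d+1)/p)}/\eps\le C(K\Phi)^{1/\alpha_3}/\eps=CK^{1/\alpha_3}\sqrt L .
\]
By Markov's inequality, the event $E=\{\|f^\star_\eps-f_1\|_p\le2K\Phi\}$ has $\bP_{f_1}$-probability at least $1/2$. By \eqref{e:LR} and the Cauchy--Schwarz inequality, $\bP_{f_1}(E)^2\le e^{\tau^2}\bP_0(E)$. On $E$ we have $\|f^\star_\eps\|_p\ge2\Phi$. Hence
\[
\bigl(\bE_0\|f^\star_\eps\|_p^u\bigr)^{1/u}\ge2\Phi\,(e^{-\tau^2}/4)^{1/u},
\]
which gives the stated inequality.

Suppose now that a family had the minimax order for $(\bE\|\cdot\|_q^q)^{1/q}$ on all admissible balls and for all $q<\infty$. Fix parameters in case (e) with $p<\infty$. By Theorem \ref{t:up}, the hypothesis above holds for some $K$. Choose $q\ge p$ so large that $a=\alpha_3+CK^{2/\alpha_3}/q<1$. Since $\|\cdot\|_p\le C\|\cdot\|_q$, the risk $(\bE_0\|f^\star_\eps\|_q^q)^{1/q}$ is at least $c\eps^a$. But $0$ lies in every Besov ball, and by Theorem \ref{t:up} the minimax risk in $\bL_q$ is $o(\eps^a)$ when the smoothness is large enough. This is a contradiction. \qed

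\begin{thebibliography}{99}

\bibitem{ABDJ} Abramovich, F., Benjamini, Y., Donoho, D.L. and Johnstone, I.M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. \emph{Ann. Statist.} \textbf{34} 584--653.

\bibitem{BLT} Bellec, P.C., Lecu\'e, G. and Tsybakov, A.B. (2018). Slope meets Lasso: Improved oracle bounds and optimality. \emph{Ann. Statist.} \textbf{46} 3603--3642.

\bibitem{BL} Bergh, J. and L\"ofstr\"om, J. (1976). \emph{Interpolation Spaces}. Berlin: Springer.

\bibitem{BM} Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} \textbf{3} 203--268.

\bibitem{Dav} Davison, M.E. (1981). A singular value decomposition for the Radon transform in $n$-dimensional Euclidean space. \emph{Numer. Funct. Anal. Optim.} \textbf{3} 321--340.

\bibitem{DJKP95} Donoho, D.L., Johnstone, I.M., Kerkyacharian, G. and Picard, D. (1995). Wavelet shrinkage: Asymptopia? \emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 301--369.

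\bibitem{DJKP97} Donoho, D.L., Johnstone, I.M., Kerkyacharian, G. and Picard, D. (1997). Universal near minimaxity of wavelet shrinkage. In \emph{Festschrift for Lucien Le Cam} 183--218. New York: Springer.

\bibitem{JP} Johnstone, I.M. and Paul, D. (2014). Adaptation in some linear inverse problems. \emph{Stat} \textbf{3} 187--199. arXiv:1310.7149.

\bibitem{Jud} Juditsky, A. (1997). Wavelet estimators: Adapting to unknown smoothness. \emph{Math. Methods Statist.} \textbf{6} 1--25.

\bibitem{KKLPP} Kerkyacharian, G., Kyriazis, G., Le Pennec, E., Petrushev, P. and Picard, D. (2010). Inversion of noisy Radon transform by SVD based needlets. \emph{Appl. Comput. Harmon. Anal.} \textbf{28} 24--45. arXiv:0809.3332.

\bibitem{KLP} Kerkyacharian, G., Le Pennec, E. and Picard, D. (2012). Radon needlet thresholding. \emph{Bernoulli} \textbf{18} 391--433. arXiv:0908.2514.

\bibitem{KPPW} Kerkyacharian, G., Petrushev, P., Picard, D. and Willer, T. (2007). Needlet algorithms for estimation in inverse problems. \emph{Electron. J. Stat.} \textbf{1} 30--76.

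\bibitem{KPX} Kyriazis, G., Petrushev, P. and Xu, Y. (2008). Decomposition of weighted Triebel--Lizorkin and Besov spaces on the ball. \emph{Proc. Lond. Math. Soc. (3)} \textbf{97} 477--513. arXiv:math/0703403.

\bibitem{LMR} Lacour, C., Massart, P. and Rivoirard, V. (2025). Is model selection possible for the $\ell_p$-loss? PCO estimation for regression models. arXiv:2504.11217.

\bibitem{Lep} Lepski, O. (2015). Adaptive estimation over anisotropic functional classes via oracle approach. \emph{Ann. Statist.} \textbf{43} 1178--1242.

\bibitem{PX} Petrushev, P. and Xu, Y. (2008). Localized polynomial frames on the ball. \emph{Constr. Approx.} \textbf{27} 121--148.

\bibitem{Tao} Tao, T. (2001). Global regularity of wave maps I. Small critical Sobolev norm in high dimension. \emph{Int. Math. Res. Not.} \textbf{2001} 299--328.

\bibitem{Tsy} Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric Estimation}. New York: Springer.

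\bibitem{Willer} Willer, T. (2009). Optimal bounds for inverse problems with Jacobi-type eigenfunctions. \emph{Statist. Sinica} \textbf{19} 785--800.

\end{thebibliography}
\end{document}
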